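\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\PS}{\textsc{Poll-\&-Share}}
\newcommand{\SR}{\textsc{Sort-\&-Reject}}

\title{Budget-Feasible Procurement with Multiple Levels of Service:\\
A Short Proof via Shifted Proportional Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In budget-feasible procurement, a buyer hires strategic sellers and must
keep the total payment within a budget. Amanatidis, Klumper, Markakis,
Sch\"afer and Tsikiridis studied sellers who offer several levels of
service, each seller being affordable in full. For separable concave
valuations they obtained a deterministic, truthful, budget-feasible
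$(2+\sqrt3)$-approximation in polynomial time. We give a simpler proof of
this guarantee, which also lowers the ratio to $2+\sqrt2$. We change one
term in the classical proportional-share rule, after which no level is
paid more than its proportional share of the budget. The mechanism solves
no knapsack relaxation, and its payments have an explicit formula.
\end{abstract}

\section{Introduction}

An auctioneer with a fixed budget wishes to buy services from agents whose
costs are private. The auctioneer wants as much value as possible, but the
payments that make the agents report truthfully must fit in the budget.
Singer~\cite{singer} posed this problem for agents who are either hired or
rejected. We consider two versions in which an agent can be hired in part.

\smallskip\noindent
\textbf{Agents with Multiple Levels of Service:}
Every agent sells up to $k$ levels, with equal costs and non-increasing
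marginal values. Chan and Chen~\cite{chan} introduced this model and ruled
out a constant ratio in general. The main theorem of Amanatidis et
al.~\cite[Theorem~3.1]{akmst} gives the ratio $2+\sqrt3\approx3.73$ when
the budget covers all $k$ levels of any one agent. Their mechanism, \SR,
uses the fractional optimum of the instance and of the $n$ instances with
one agent removed. These optima move when a bid changes. Bounding the
payments takes a chain of five lemmata, and computing them takes a
separate parametric analysis.

\smallskip\noindent
\textbf{Divisible Agents:}
Here any fraction of a service can be bought. For concave valuations, a
reduction to the previous model gives the ratio
$4+2\sqrt3\approx7.46$~\cite[Theorem~4.1]{akmst}.

\subsection{Our Contributions}

\begin{itemize}
\item We prove the main guarantee of~\cite{akmst}, under the same
assumptions and with the smaller ratio $2+\sqrt2\approx3.41$, by means of
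a simpler mechanism (Section~\ref{sec:main}, Theorem~\ref{thm:main}).
Budget-feasibility reduces to one observation: when levels of total value
$W$ are bought greedily, a level of value $m$ is paid at most an $m/W$
fraction of the budget. No optimum appears in the mechanism or in the
analysis of its payments. The proof, including the running time, is
contained in Sections~\ref{sec:prelim} and~\ref{sec:main} and relies on no
outside result.

\item As a consequence, the ratio for divisible agents can be brought
arbitrarily close to $2+\sqrt2$ (Section~\ref{sec:div},
Corollary~\ref{cor:div}).

\item The theorem in~\cite{akmst} is worded as a statement about \SR{}
itself. To cover that wording too, we give a short proof of it from the
same preliminaries (Appendix~\ref{app:sr}, Theorem~\ref{thm:sr}). Nothing
else depends on the appendix.
\end{itemize}

\subsection{Further Related Work}

The proportional-share rule is due to Singer~\cite{singer}. The work
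closest to ours is that of Chen, Gravin and Lu~\cite{cgl}, who obtained
$2+\sqrt2$ for $k=1$. They choose between the most valuable agent and the
proportional-share solution by a test that ignores that agent's bid. We
borrow this design, together with the way its two cases are balanced.
Chan and Chen~\cite{chan} applied proportional shares to individual
levels, in the order that we use, and obtained a randomized mechanism with
a logarithmic ratio. What we add is a shift of the rule that makes it
budget-feasible for every $k$. We also replace the fractional optimum in
the test of~\cite{cgl} by a poll at a single price.

The approach behind \SR{} goes back to Klumper and Sch\"afer~\cite{ks}.
For $k=1$, Gravin et al.~\cite{gjlz} gave a deterministic
$3$-approximation and showed that $3$ is optimal against the fractional
benchmark. Recent work treats multidimensional costs~\cite{nps}, other
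objectives~\cite{egkt} and subadditive valuations~\cite{ablmvz}. We know
of no earlier simplification or improvement of the main theorem
of~\cite{akmst}.

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{The \texorpdfstring{$k$}{k}-Level Model}

There are $n$ agents, and money is scaled so that the budget is $1$. Agent
$i$ has a private cost $c_i\ge0$ per level and a public, non-decreasing,
concave valuation $v_i\colon\{0,\dots,k\}\to\mathbb R_{\ge0}$ with
$v_i(0)=0$. A mechanism collects bids, buys the first $x_i$ levels of each
agent $i$, and pays $p_i$. The auctioneer obtains the value
$\sum_i v_i(x_i)$, and agent $i$ has utility $p_i-c_ix_i$.

A mechanism is \emph{truthful} if bidding the true cost always maximizes
utility, \emph{individually rational} if doing so gives non-negative
utility, and \emph{budget-feasible} if $\sum_i p_i\le1$ for all bids. It
is a \emph{$\gamma$-approximation} if its value is at least $1/\gamma$
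times that of every allocation with $\sum_i c_ix_i\le1$. As usual, we
denote the bids by $c_i$ as well.

\smallskip\noindent
\textbf{Cost Restrictions:}
As in~\cite{akmst}, we assume $kc_i\le1$ for every $i$. An agent who bids
more than $1/k$ is removed at the outset and gets nothing. We write
$V=\max_i v_i(k)$ for the largest value of a remaining agent, and assume
$V>0$, as otherwise there is nothing to buy.

\smallskip\noindent
\textbf{Payments:}
A \emph{level} is a pair $e=(i,j)$ with $1\le j\le k$. An allocation rule
is \emph{monotone} if a bought level is still bought when its owner lowers
her bid. The \emph{critical payment} $p_e\le1/k$ is the supremum of the
owner's bids at which $e$ is bought, the other bids being fixed (and $0$
if there is no such bid).

\begin{fact}[\cite{myerson,at}]\label{fact:myerson}
A monotone rule that pays $p_e$ for each bought level $e$ is truthful and
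individually rational.
\end{fact}

\begin{proof}
The utility of $i$ is the sum of $p_e-c_i$ over the levels she sells, and
these terms do not depend on her bid. By monotonicity, a truthful bid
collects every positive term and no negative one.
\end{proof}

\subsection{The Greedy Order and the Fractional Benchmark}

Level $e=(i,j)$ has cost $c_e=c_i$, value $m_e=v_i(j)-v_i(j-1)$ and
\emph{rate} $r_e=c_e/m_e$, with $r_e=\infty$ if $m_e=0$. For a set $A$ of
levels let $m(A)=\sum_{e\in A}m_e$. We sort all levels by non-decreasing
rate, breaking ties lexicographically by $(i,j)$, and put
\[
P_e=\text{the total value of the levels strictly before }e.
\]
By concavity, the levels of each agent appear in the order $1,\dots,k$
whatever she bids, so every prefix of the list is a valid allocation. A
lower bid can only move her levels ahead of those of other agents. This
gives the following fact.

\begin{fact}\label{fact:order}
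If the owner of $e$ lowers her bid, neither $r_e$ nor $P_e$ increases.
\end{fact}

We compare with the fractional optimum, which is at least the integral
one:
\[
F=\max\Big\{\sum_e m_ey_e \;:\; \sum_e c_ey_e\le1,\ \ 0\le y_e\le1\Big\}.
\]

\begin{fact}\label{fact:cut}
If $R\ge0$ and $m_e\le Rc_e$ for all levels $e\notin A$, then
$F\le m(A)+R$.
\end{fact}

\begin{proof}
For feasible $y$, the levels in $A$ contribute at most $m(A)$, and the
others at most $R\sum_e c_ey_e\le R$.
\end{proof}

\section{A Simpler Mechanism for Multiple Levels of Service}
\label{sec:main}

\subsection{A Truthful Proportional-Share Mechanism}

The classical proportional-share rule buys $e$ when $r_e(P_e+m_e)\le1$.
For $k>1$ it overpays, because an agent who raises her bid moves all her
levels back at once. For example, take two agents with negligible costs
and two levels of value $1$ each. The critical payments sum to
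$2(\frac13+\frac14)>1$.

Our remedy is to replace $m_e$ by $V$, which bounds the value that one
agent can move.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Mechanism 1:} \PS

\smallskip
Let $i^*$ be the first agent with $v_{i^*}(k)=V$, and let $T=V/\sqrt2$.
\begin{enumerate}
\item Let $H$ be the set of levels $e$ of agents other than $i^*$ with
$r_e(T+V)\le1$.
\item \textbf{If} $m(H)<T$, buy all levels of $i^*$ and nothing else.
\item \textbf{Else} buy the set $S$ of all levels $e$ that satisfy
\begin{equation}\label{eq:rule}
r_e\,(P_e+V)\le1 .
\end{equation}
\item Pay the critical payment for every bought level.
\end{enumerate}
\end{minipage}}
\end{center}

Both factors in~\eqref{eq:rule} are non-decreasing along the list, so $S$
is a prefix. We write $W=m(S)$. Note that the bid of $i^*$ has no effect
on which branch is taken.

\begin{theorem}\label{thm:main}
In the $k$-level model, the deterministic mechanism \PS{} is truthful,
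individually rational and budget-feasible. It obtains value at least
$F/(2+\sqrt2)$ and uses $O(n^2k^2)$ arithmetic operations.
\end{theorem}

The theorem follows from Fact~\ref{fact:myerson}, the three lemmata below,
and the payment formula in Section~\ref{sec:pay}.

\begin{lemma}\label{lem:mono}
The allocation rule of \PS{} is monotone.
\end{lemma}

\begin{proof}
In the \textbf{if} branch only $i^*$ sells, and a lower bid by $i^*$
changes nothing. In the \textbf{else} branch a lower bid can only enlarge
$H$, so the branch stays the same. By Fact~\ref{fact:order}, the bidder's
levels in $S$ still satisfy~\eqref{eq:rule}.
\end{proof}

\begin{lemma}\label{lem:apx}
\PS{} obtains value at least $F/(2+\sqrt2)$.
\end{lemma}

\begin{proof}
\underline{Case 1:} $m(H)<T$. The mechanism obtains $V$, and
Fact~\ref{fact:cut} with $A=H\cup\{\text{levels of }i^*\}$ gives
\[
F\le m(H)+V+(T+V)\le 2V+2T=(2+\sqrt2)V .
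\]
\underline{Case 2:} $m(H)\ge T$. Every $e\notin S$ satisfies
$r_e(W+V)>1$: the first such level has $P_e=W$ and
violates~\eqref{eq:rule}, and later rates are no smaller. If $W<T$, this
would give $H\subseteq S$ and hence $W\ge m(H)\ge T$, a contradiction. So
$W\ge T$, that is, $V\le\sqrt2\,W$. Fact~\ref{fact:cut} with $A=S$ now
gives
\[
F\le W+(W+V)\le(2+\sqrt2)W. \qedhere
\]
\end{proof}

\subsection{Budget-Feasibility of \texorpdfstring{\PS}{Poll-\&-Share}}

\begin{lemma}\label{lem:budget}
\PS{} is budget-feasible.
\end{lemma}

\begin{proof}
The \textbf{if} branch pays at most $1/k$ for each of $k$ levels. In the
\textbf{else} branch we have $W\ge T>0$, and it suffices to show that
$p_e\le m_e/W$ for every $e\in S$.

The last level $\ell$ of $S$ has $P_\ell+V\ge P_\ell+m_\ell=W$. By
\eqref{eq:rule}, all rates in $S$ are therefore at most $1/W$. Suppose
that the owner $i$ of $e\in S$ changes her bid to more than $m_e/W$, and
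mark the new quantities with primes. Then $r'_e>1/W$, so $e$ now comes
after all levels of $S$ that belong to other agents. Hence
\[
P'_e+V\ \ge\ W-v_i(k)+V\ \ge\ W,
\]
and $e$ violates~\eqref{eq:rule}. Nor can $e$ be bought through the
\textbf{if} branch, which buys only from $i^*$, whose bid cannot change
the branch. Thus $p_e\le m_e/W$.
\end{proof}

\subsection{Computing the Payments}\label{sec:pay}

In the \textbf{if} branch each level of $i^*$ is paid $1/k$. In the
\textbf{else} branch, a level $e=(i,j)\in S$ remains bought as long as $i$
bids at most $1/k$, $m(H)\ge T$, and \eqref{eq:rule} holds. Each condition
is preserved by lowering the bid. So $p_e=\min\{1/k,\,a_i,\,b_e\}$, where
$a_i$ and $b_e$ are the suprema of the bids that meet the second and the
third condition.

We have $a_i=\infty$ if the levels of $H$ not owned by $i$ are already
worth at least $T$. Otherwise $a_i=m_{(i,h)}/(T+V)$, where $h$ is the
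least number of levels of $i$ that brings their value up to at least $T$.

For $b_e$, let $\rho_1\le\dots\le\rho_s$ be the rates of the other agents'
levels, let $\rho_{s+1}=\infty$, and let $Q_t$ be the value of the first
$t$ of these levels. Then
\[
b_e=m_e\cdot\max_{0\le t\le s}\
\min\Big\{\rho_{t+1},\ \frac{1}{Q_t+v_i(j-1)+V}\Big\}.
\]
Indeed, if $r_e$ is below the $t$-th minimum, then at most $t$ of these
levels precede $e$ and \eqref{eq:rule} holds. Conversely, if
\eqref{eq:rule} holds and exactly $t$ of them precede $e$, then $r_e$ is
at most the $t$-th minimum.

After one sort, the allocation and each of the at most $nk$ critical
payments take $O(nk)$ operations. For rational input these can be carried
out exactly in $\mathbb Q(\sqrt2)$. This completes the proof of
Theorem~\ref{thm:main}.

\section{A Consequence for Divisible Agents}\label{sec:div}

In the divisible model, a fraction $x\in[0,1]$ of agent $i$ costs
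$\bar c_ix$, where $\bar c_i\le1$. It is worth $\bar v_i(x)$, where
$\bar v_i$ is concave and non-decreasing with $\bar v_i(0)=0$. We use the
discretization of~\cite[Section~4.1]{akmst} on a finer grid.

\begin{corollary}\label{cor:div}
For every $\varepsilon>0$, the divisible model has a deterministic,
truthful, individually rational and budget-feasible
$(1+\varepsilon)(2+\sqrt2)$-approximation mechanism that runs in time
polynomial in $n$ and $1/\varepsilon$.
\end{corollary}

\begin{proof}
Run \PS{} with $k=\lceil n/\varepsilon\rceil$, $v_i(j)=\bar v_i(j/k)$ and
$c_i=\bar c_i/k$, reading $j$ levels as the fraction $j/k$. Values,
payments and utilities are the same in both models, so only the ratio
needs proof. Rounding an optimal divisible solution up to the grid loses
no value and gives a set of levels of cost at most
$1+n/k\le1+\varepsilon$. Setting $y_e=1/(1+\varepsilon)$ on this set shows
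that the divisible optimum is at most $(1+\varepsilon)F$.
\end{proof}

\section{Conclusion and Future Work}

Once shifted by the largest value of a single agent, proportional shares
handle any number of levels with the ratio that Chen, Gravin and Lu
obtained for one. Against the fractional benchmark, the best deterministic
ratio in the $k$-level model thus lies in $[3,\,2+\sqrt2]$, the lower
bound being that of~\cite{gjlz}. We leave open whether $3$ can be attained
for every $k$.

\begin{thebibliography}{99}

\bibitem{akmst}
G.~Amanatidis, S.~Klumper, E.~Markakis, G.~Sch\"afer and A.~Tsikiridis.
Partial allocations in budget-feasible mechanism design: Bridging multiple
levels of service and divisible agents.
\emph{ACM Trans. Econ. Comput.} 13(2), 9:1--9:28, 2025. arXiv:2307.07385.

\bibitem{ablmvz}
I.~Anagnostides, K.~Bhawalkar, C.~Liaw, A.~Mehta, G.~Velegkas and W.~Zheng.
From compensation design to budget-feasible mechanisms: A constant
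approximation for subadditive valuations. arXiv:2608.04337, 2026.

\bibitem{at}
A.~Archer and \'E.~Tardos.
Truthful mechanisms for one-parameter agents. In \emph{FOCS}, 2001.

\bibitem{chan}
H.~Chan and J.~Chen.
Truthful multi-unit procurements with budgets. In \emph{WINE}, 2014.
arXiv:1409.7595.

\bibitem{cgl}
N.~Chen, N.~Gravin and P.~Lu.
On the approximability of budget feasible mechanisms. In \emph{SODA},
2011. arXiv:1007.3801.

\bibitem{dantzig}
G.~B. Dantzig.
Discrete-variable extremum problems. \emph{Oper. Res.} 5(2), 1957.

\bibitem{egkt}
A.~Eden, K.~Goldner, E.~Kerner and T.~Tsilivis.
From welfare to utility: Generalized objectives in budget-feasible
procurement. arXiv:2607.00101, 2026.

\bibitem{gjlz}
N.~Gravin, Y.~Jin, P.~Lu and C.~Zhang.
Optimal budget-feasible mechanisms for additive valuations.
\emph{ACM Trans. Econ. Comput.} 8(4), 2020. arXiv:1902.04635.

\bibitem{ks}
S.~Klumper and G.~Sch\"afer.
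Budget feasible mechanisms for procurement auctions with divisible agents.
In \emph{SAGT}, 2022. arXiv:2206.13124.

\bibitem{myerson}
R.~B. Myerson.
Optimal auction design. \emph{Math. Oper. Res.} 6(1), 58--73, 1981.

\bibitem{nps}
R.~Neogi, K.~Pashkovich and C.~Swamy.
Multidimensional budget-feasible mechanism design. arXiv:2508.09367, 2025.

\bibitem{singer}
Y.~Singer.
Budget feasible mechanisms. In \emph{FOCS}, 2010. arXiv:1002.2334.

\end{thebibliography}

\appendix

\section{A Short Analysis of \texorpdfstring{\SR}{Sort-\&-Reject}}
\label{app:sr}

Let $\alpha=1/(2+\sqrt3)$ and $\beta=\alpha/(1-\alpha)$, so that
$2\beta=1-\alpha$. Let $F_{-i}$ be the fractional optimum without agent
$i$, and call $v_i(k)/F_{-i}\in[0,\infty]$ the \emph{score} of $i$. The
mechanism \SR{} of~\cite{akmst} works as follows. \textbf{If} some score
is at least $\beta$, it buys all levels of the first agent with the
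highest score. \textbf{Else} it starts from the longest prefix of cost at
most $1$, and deletes the last level for as long as the rest is worth at
least $\alpha F$. It pays critical payments.

\begin{theorem}[{\cite[Theorem~3.1]{akmst}}]\label{thm:sr}
\SR{} is truthful, individually rational and budget-feasible. It obtains
value at least $F/(2+\sqrt3)$, and its running time is polynomial in $n$
and $k$.
\end{theorem}

The estimate~\eqref{eq:srpay} below and the way it is summed are
from~\cite{akmst}. The saving comes from the description~\eqref{eq:sr} of
the output, which reduces that estimate to Fact~\ref{fact:cut}. We use the
standard fact~\cite{dantzig} that $F$ is attained by the longest prefix of
cost at most $1$ together with a fraction of the next level, if any.

\begin{proof}
We always have $F\le F_{-i}+v_i(k)$. In the \textbf{else} branch, all
scores are below $\beta$, so $V<\beta F$ and
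$F_{-i}\ge F/(1+\beta)=(1-\alpha)F$ for all $i$. The starting prefix is
then worth at least $F-V>(1-\beta)F>\alpha F$. Hence, in this branch,
\begin{equation}\label{eq:sr}
e\text{ is bought}\iff P_e<\alpha F .
\end{equation}

\noindent\emph{Monotonicity.}
A lower bid by $i$ keeps her score and raises no other score. So a sole
winner stays the sole winner, and the \textbf{else} branch stays in force.
In that branch $F$ does not decrease, so by Fact~\ref{fact:order} her
bought levels still satisfy~\eqref{eq:sr}.

\smallskip\noindent\emph{Approximation.}
A sole winner $i$ has $F\le(1/\beta+1)v_i(k)=v_i(k)/\alpha$. The
\textbf{else} branch starts above $\alpha F$ and never goes below it.

\smallskip\noindent\emph{Budget-feasibility.}
A sole winner is paid at most $k\cdot1/k$. In the \textbf{else} branch,
let $e$ be a bought level of $i$, and let $z>0$ be any bid at which $e$ is
still bought. The score of $i$ remains below $\beta$, so this run also
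takes the \textbf{else} branch; mark its quantities with primes.
Fact~\ref{fact:cut}, with $A$ the set of levels before $e$, gives
$F'\le P'_e+m_e/z<\alpha F'+m_e/z$. Since $F'\ge F_{-i}$, we get
\begin{equation}\label{eq:srpay}
(1-\alpha)\,p_e\le m_e/F_{-i}.
\end{equation}
For the last bought level $\ell$, the right side is at most its owner's
score, which is below $\beta$. For the other bought levels, the right
sides sum to at most $P_\ell/((1-\alpha)F)<\beta$. The total payment is
thus below $2\beta/(1-\alpha)=1$.

\smallskip\noindent\emph{Running time.}
The allocation needs $n+1$ fractional optima. To find $p_e$, let the bid
$z$ of its owner $i$ vary over $(0,1/k)$. Cut this interval where the
order of the levels changes. Cut it also where the cost of a prefix
crosses $1$, in the full list or in a list with one agent removed. There
are polynomially many pieces. On each, $P_e$ and $F_{-i}$ are constant,
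while $F$ and every $F_{-h}$ have the form $a+bz$ or $a+b/z$. Whether $e$
is bought is determined by the signs of
\[
P_e-\alpha F,\qquad v_h(k)-\beta F_{-h},\qquad
v_h(k)F_{-i}-v_i(k)F_{-h}\qquad(1\le h\le n).
\]
On a piece, each of these vanishes identically or has at most one zero,
given by a linear equation. Cut at these zeros too, and run the allocation
rule once inside every piece. Then $p_e$ is the right endpoint of the last
piece on which $e$ is bought, or $0$ if there is none.
\end{proof}

\end{document}
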